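\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\bf The energy space of the Hardy inequality.\\ A proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V\'azquez and Zographopoulos identified the completion of the test functions under the critical Hardy functional on a bounded domain. They showed that its norm differs from the principal value of that functional by an energy located at the singularity. We give a short, self-contained proof of their theorem. The truncations and shrinking cutoffs of the known arguments are replaced by one exact symmetry, the Kelvin reflection in a small sphere. The same symmetry gives their formula for the hidden energy on an exterior domain.
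\end{abstract}

\section{Introduction}

This paper concerns the energy space of the singular evolution problem
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
u_t=\Delta u+a^2\,\dfrac{u}{|x|^2}, & x\in\Omega,\ t>0,\\[6pt]
u(x,0)=u_0(x), & x\in\Omega,\\[2pt]
u(x,t)=0, & x\in\partial\Omega,\ t>0,
\end{array}\right.
\qquad a=\frac{N-2}{2}.
\end{equation}
Here $N\ge3$ and $\Omega\subset\R^N$ is a bounded domain with $0\in\Omega$; no regularity of $\partial\Omega$ is assumed. Functions are real, and those defined on $\Omega$ are extended by zero. We write $B_r$ and $S_r$ for the ball and the sphere of radius $r$ about the origin, put $\Omega_\ve=\Omega\setminus\overline{B_\ve}$, and fix $R$ with $\overline\Omega\subset B_R$.

The quadratic form of the problem is the Hardy functional $I_\Omega$, where
\[
I_A[u]=\int_A\Big(|\nabla u|^2-a^2\,\frac{u^2}{|x|^2}\Big)\,dx .
\]
V\'azquez and Zuazua \cite{vz00} solved \eqref{heat} in the completion $H$ of $C_0^\infty(\Omega)$ under the norm $I_\Omega^{1/2}$. The substitution $v=|x|^au$ of Brezis and V\'azquez \cite{bv97} suggests a second energy,
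\[
E_A[u]=\int_A|x|^{2-N}|\nabla v|^2\,dx=\int_A|Du|^2\,dx,
\qquad Du=\nabla u+a\,\frac{x}{|x|^2}\,u,
\]
and a second space $\cH$, the completion of $|x|^{-a}C_0^\infty(\Omega)$ under $E_\Omega^{1/2}$. Derivatives are always taken in $\R^N\setminus\{0\}$, and $v$ always stands for $|x|^au$.

\medskip

\noindent{\sc The energy at the singularity.} V\'azquez and Zographopoulos \cite{vzog} proved that $H$ and $\cH$ coincide and contain every function of finite energy that vanishes on $\partial\Omega$. They also found that, to compute the norm from the Hardy functional, one must subtract the Hardy singularity energy
\[
\Lambda_r(u)=\frac ar\int_{S_r}u^2\,dS=a\int_{S_1}v(r\theta)^2\,d\theta .
\]
To state this precisely, let $V$ be the space of all functions $u$ on $\Omega$ such that
\begin{itemize}
\item $\eta u\in H_0^1(\Omega)$ for every $\eta\in C^\infty(\R^N)$ vanishing near the origin,
\item $\|u\|^2:=E_\Omega[u]<\infty$.
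\end{itemize}
The first condition expresses the boundary condition on $\partial\Omega$ and imposes nothing at the origin.

\begin{theorem}[V\'azquez--Zographopoulos]\label{main}
$V$ is a Hilbert space, continuously imbedded in $L^2(\Omega)$, and $C_0^\infty(\Omega\setminus\{0\})$ is dense in it. Moreover $H=\cH=V$ with equal norms, and for every $u$ in this space
\begin{equation}\label{norm}
\|u\|^2=\lim_{\ve\to0}\big(I_{\Omega_\ve}[u]-\Lambda_\ve(u)\big).
\end{equation}
\end{theorem}

This is the main result of \cite{vzog}. It comprises Proposition 2.1, Lemmas 2.1, 2.3 and 2.4, and the norm formula of Subsection 2.5 of that paper. For a recent use, see \cite{iz}.

The difficulty lies in the density statement, because $v$ may oscillate or be unbounded at the origin. The proof in \cite{vzog} uses three approximations: a rescaled cutoff for $H$, taken from \cite{cw01}, a logarithmic cutoff for bounded $v$, and a truncation for unbounded $v$. A second proof, in the appendix of \cite{vzog}, separates the radial and nonradial parts and then combines orthogonality with the invertibility of a weighted elliptic operator. Cutoff proofs of related weighted density theorems can be found in \cite[Theorem 2.11]{fmt} and \cite[Lemma 4.4]{bgt}. For the point of view of Friedrichs extensions and the factorization through $D$, we refer to \cite{kalf}, \cite[Subsection 1.1]{kmvzz} and, on the half-line, \cite[Section 8]{dg}.

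\subsection*{The new proof}

\noindent{\bf 1.} We discard the part of $u$ inside $B_\ve$ and put in its place the Kelvin image of the part outside. Since $u$ vanishes near infinity, the new function vanishes near the origin. Since the energy is invariant under the Kelvin transform, the inserted piece has energy at most $\|u\|^2$. One application of the Cauchy--Schwarz inequality then gives the density. This step treats all $u\in V$ at once, with no truncation, no shrinking cutoffs, no capacity computation and no bound on the growth of $v$. Theorem \ref{main} is proved in Subsections \ref{sub.space}--\ref{sub.same} from textbook facts on $H^1$; not even the Hardy inequality is assumed.

\medskip

\noindent{\bf 2.} The ingredients are known separately. The integration by parts in Subsection \ref{sub.hardy} is that of \cite{vzog}. The inversion symmetry of such weighted energies appears in \cite{cw01}, and \cite{vzog} uses the Kelvin transform to pass to exterior domains. In the variable $\log|x|$, our construction is the even reflection that serves to extend Sobolev functions \cite[Lemma 9.2]{brezis}. What we have not found elsewhere is its use to prove the density.

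\medskip

\noindent{\bf 3.} The rest of the paper is not needed for Theorem \ref{main}. It recovers from it, in a few lines each, the cutoff description of the norm, the energy identity for \eqref{heat}, the hidden energy at infinity and the Hardy--Poincar\'e inequality of \cite{vzog}.

\section{The energy space. Bounded domains}

\subsection{The space $V$ is complete}\label{sub.space}

Let $u\in V$ and $0<r<R$. For almost every $\theta\in S_1$ we have $v(r\theta)=-\int_r^R\partial_sv(s\theta)\,ds$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{ray}
\int_{S_1}v(r\theta)^2\,d\theta\le\log\frac Rr\int_{S_1}\int_r^R|\partial_sv(s\theta)|^2\,s\,ds\,d\theta\le\|u\|^2\log\frac Rr .
\end{equation}
Multiplying by $r$ and integrating over $(0,R)$, we get $\|u\|_{L^2}\le\frac R2\|u\|$. So $\|\cdot\|$ is a norm, with inner product $\langle u,w\rangle=\int_\Omega Du\cdot Dw\,dx$.

If $(u_n)$ is a Cauchy sequence in $V$, then $u_n\to u$ and $Du_n\to F$ in $L^2$ for some $u$ and $F$. As $x/|x|^2$ is bounded away from the origin, $\eta u_n$ converges in $H_0^1(\Omega)$ for every smooth $\eta$ vanishing near $0$. Hence $\eta u\in H_0^1(\Omega)$ and $Du=F$, that is, $u_n\to u$ in $V$. Thus $V$ is a Hilbert space.

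\subsection{Relation to the Hardy functional}\label{sub.hardy}

Since $\dv(x/|x|^2)=2a/|x|^2$, expanding the square gives
\[
|Du|^2=|\nabla u|^2-a^2\,\frac{u^2}{|x|^2}+a\,\dv\Big(\frac{x}{|x|^2}\,u^2\Big).
\]
By the divergence theorem, on a shell $A=\{s<|x|<t\}$ with $s>0$,
\begin{equation}\label{shell}
E_A[u]=I_A[u]+\Lambda_t(u)-\Lambda_s(u)\qquad\text{for all }u\in H^1(A).
\end{equation}
For $u\in V$, $s=\ve$ and $t=R$, this reads $E_{\Omega_\ve}[u]=I_{\Omega_\ve}[u]-\Lambda_\ve(u)$. Letting $\ve\to0$ proves \eqref{norm} for every $u\in V$.

\subsection{Reflection in a small sphere}\label{sub.reflect}

Let $x^*=\ve^2x/|x|^2$ be the inversion in $S_\ve$. The Kelvin transform
\[
\K_\ve u(x)=\Big(\frac{\ve}{|x|}\Big)^{N-2}u(x^*)=|x|^{-a}\,v(x^*)
\]
simply replaces $v(x)$ by $v(x^*)$. The differential of the inversion is $|x^*|/|x|$ times an orthogonal matrix. Therefore
\[
|x|\,\big|\nabla[v(x^*)]\big|=|x^*|\,|(\nabla v)(x^*)|
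\qquad\text{and}\qquad
\frac{dx}{|x|^N}=\frac{dx^*}{|x^*|^N}.
\]
As the energy is the integral of $(|x|\,|\nabla v|)^2$ against $dx/|x|^N$, it follows that
\begin{equation}\label{kelvin}
E_A[\K_\ve u]=E_{A^*}[u],\qquad A^*=\{x^*:\ x\in A,\ x\ne0\}.
\end{equation}

\begin{proposition}\label{dense}
$C_0^\infty(\Omega\setminus\{0\})$ is dense in $V$.
\end{proposition}

\pf Let $u\in V$ be orthogonal to $C_0^\infty(\Omega\setminus\{0\})$; we must show that $u=0$. First, $u$ is orthogonal to every $w\in H_0^1(\Omega)$ that vanishes near the origin. Indeed, such a $w$ is an $H^1$-limit of test functions vanishing on a fixed ball about $0$, and these converge in $V$ as well.

For $\overline{B_\ve}\subset\Omega$, define
\[
u_\ve=u\quad\text{outside }B_\ve,\qquad u_\ve=\K_\ve u\quad\text{in }B_\ve .
\]
This function vanishes for $|x|<\ve^2/R$, because $u$ vanishes for $|x|>R$. Its two pieces are of class $H^1$, and they have the same trace on $S_\ve$, which the inversion fixes pointwise. Near $\partial\Omega$ it equals $u$. Hence $u_\ve\in H_0^1(\Omega)$, and
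\[
0=\langle u,u_\ve\rangle=E_{\Omega_\ve}[u]+\int_{B_\ve}Du\cdot Du_\ve\,dx .
\]
By \eqref{kelvin}, $E_{B_\ve}[u_\ve]=E_{\Omega_\ve}[u]$. The last integral is thus at most $E_{B_\ve}[u]^{1/2}E_{\Omega_\ve}[u]^{1/2}$ in absolute value, and so
\[
E_{\Omega_\ve}[u]\le E_{B_\ve}[u].
\]
As $\ve\to0$, the left side tends to $\|u\|^2$ and the right side to $0$. Hence $u=0$. \qed

\subsection{The three spaces coincide}\label{sub.same}

Both $C_0^\infty(\Omega)$ and $|x|^{-a}C_0^\infty(\Omega)$ lie in $V$, since $|x|^{-2}$ and $|x|^{2-N}$ are locally integrable. Both contain $C_0^\infty(\Omega\setminus\{0\})$, so both are dense in $V$. On the first, $\|\phi\|^2=I_\Omega[\phi]$ by \eqref{norm}, because $\Lambda_\ve(\phi)=O(\ve^{N-2})$. On the second, $\|\cdot\|$ is by definition the norm of $\cH$. Since $V$ is complete, it is the completion of each of them: $H=V=\cH$. This ends the proof of Theorem \ref{main}. \qed

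\subsection{Other expressions for the norm}

\begin{remark}\rm
For any $u\in H$, the reflected function $u_\ve$ satisfies
\[
I_\Omega[u_\ve]=\|u_\ve\|^2=2\big(I_{\Omega_\ve}[u]-\Lambda_\ve(u)\big).
\]
So the corrected functional in \eqref{norm} is exactly half the ordinary Hardy functional of $u_\ve$. In particular, $u_\ve$ does not converge to $u$ in norm unless $u=0$. The convergence is only weak, which is why we argued by orthogonality.
\end{remark}

\begin{remark}\rm
The behaviors described in \cite{vzog} can be read off from \eqref{norm}. If $u\in H$ and $v$ has a finite limit $v(0)$ at the origin, then the principal value of $I_\Omega[u]$ exists and
\begin{equation}\label{pv}
I_\Omega[u]=\|u\|^2+a\,|S_1|\,v(0)^2 .
\end{equation}
The profiles $v=(\log1/|x|)^b$ and $v=\sin\big((\log1/|x|)^b\big)$, with $0<b<1/2$, also have finite energy near the origin. For them $\Lambda_\ve(u)$ tends to infinity and oscillates, respectively, and so does $I_{\Omega_\ve}[u]$.
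\end{remark}

The norm is also described in \cite{vzog} as a cutoff limit. This now follows from the density. For small $\ve$, let $\rho_\ve(x)$ be $0$ for $|x|\le\ve^2$, $1$ for $|x|\ge\ve$, and $\log(|x|/\ve^2)/\log(1/\ve)$ in between.

\begin{corollary}
For every $u\in H$ we have $\rho_\ve u\to u$ in $H$ and $I_\Omega[\rho_\ve u]\to\|u\|^2$.
\end{corollary}

\pf We have $D(\rho_\ve u)=\rho_\ve Du+u\nabla\rho_\ve$, and \eqref{ray} gives
\[
\int_\Omega u^2|\nabla\rho_\ve|^2\,dx=\frac1{\log^2(1/\ve)}\int_{\ve^2}^{\ve}\int_{S_1}v(r\theta)^2\,d\theta\,\frac{dr}r\le\frac{\log(R/\ve^2)}{\log(1/\ve)}\,\|u\|^2 .
\]
So the operators $u\mapsto\rho_\ve u$ are uniformly bounded on $H$ as $\ve\to0$. Each element of the dense set $C_0^\infty(\Omega\setminus\{0\})$ is fixed by them for small $\ve$. Hence they converge strongly to the identity. Finally, $I_\Omega[\rho_\ve u]=\|\rho_\ve u\|^2$ by \eqref{norm}. \qed

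\section{Consequences for the evolution problem}

By Theorem \ref{main}, $\|u\|^2$ is a closed form in $L^2(\Omega)$ with domain $H$ and core $C_0^\infty(\Omega\setminus\{0\})$. Its self-adjoint operator $L$ is therefore the Friedrichs extension of $-\Delta-a^2|x|^{-2}$ from that core. By \eqref{ray},
\[
\int_{B_\delta}u^2\,dx\le\|u\|^2\int_0^\delta r\log\frac Rr\,dr\qquad(0<\delta<R).
\]
Together with Rellich's theorem, applied to $\eta u\in H_0^1(\Omega)$, this shows that the imbedding $H\subset L^2(\Omega)$ is compact. Thus $L$ has an orthonormal basis of eigenfunctions, with eigenvalues $0<\mu_1\le\mu_2\le\dots\to\infty$. Expanding in this basis, the solution $u(t)=e^{-tL}u_0$ of \eqref{heat} with $u_0\in L^2(\Omega)$ satisfies, for $t>0$,
\[
\frac12\,\frac d{dt}\int_\Omega u^2\,dx=-\|u\|^2=-\lim_{\ve\to0}\big(I_{\Omega_\ve}[u]-\Lambda_\ve(u)\big).
\]

\section{The exterior of a ball}

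Let $\Omega=B_1$. The energy space of the exterior problem in \cite{vzog} is $\W=\K_1H$, normed so that $\K_1$ is an isometry.

\begin{corollary}
For every $w\in\W$,
\[
\|w\|_\W^2=\lim_{t\to\infty}\big(I_{\{1<|y|<t\}}[w]+\Lambda_t(w)\big).
\]
\end{corollary}

\pf By \eqref{kelvin}, $\|w\|_\W^2=E_{\{|y|>1\}}[w]$. Apply \eqref{shell} with $s=1$, where $w$ has zero trace, and let $t\to\infty$. \qed

The energy lost at the origin and the hidden energy gained at infinity are thus the two boundary terms of the single identity \eqref{shell}.

\section{The Hardy--Poincar\'e inequality in the whole space}

For completeness we derive \cite[Lemma 1.1]{vzog}. The identity below is the one used there; we only shorten the proof of optimality by a scaling argument.

\begin{lemma}
Let $u=|x|^{-a}J_0(|x|)\,\psi$, where $J_0$ is the Bessel function and $0\not\equiv\psi\in C_0^\infty(\R^N)$. Then, in the sense of principal values,
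\[
I_{\R^N}[u]>\int_{\R^N}u^2\,dx,
\]
and the constant $1$ on the right cannot be increased.
\end{lemma}

\pf The smooth function $J(x)=J_0(|x|)$ satisfies $\dv(|x|^{2-N}\nabla J)=-|x|^{2-N}J$ for $x\ne0$. Multiply the identity
\[
|\nabla(J\psi)|^2=\nabla J\cdot\nabla(J\psi^2)+J^2|\nabla\psi|^2
\]
by $|x|^{2-N}$ and integrate by parts outside $B_\ve$. The boundary term is $O(\ve^2)$. Using \eqref{pv} in a ball containing the support of $\psi$, we obtain
\[
I_{\R^N}[u]=\int_{\R^N}u^2\,dx+\int_{\R^N}|x|^{2-N}J^2|\nabla\psi|^2\,dx+a\,|S_1|\,\psi(0)^2 .
\]
The middle term is positive, since $\psi$ is not constant and $J\ne0$ almost everywhere. This proves the inequality.

Now take $\psi=1$ on $B_1$ and replace it by $\psi(x/n)$. The last two terms stay bounded, because $|J|\le1$ and $\int|x|^{2-N}|\nabla\psi|^2dx$ is invariant under dilations. The first term is at least $|S_1|\int_0^nrJ_0(r)^2\,dr$. This tends to infinity, since $J_0(r)=\sqrt{2/(\pi r)}\,\cos(r-\pi/4)+O(r^{-3/2})$. \qed

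\medskip

\noindent{\bf Keywords:} Hardy inequality, inverse-square potential, Kelvin reflection, density of test functions, hidden energy.

\medskip

\noindent{\bf AMS Subject Classification (2020):} 46E35, 35A23, 35K67.

\end{document}
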